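\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{geometry}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thma}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The Malle--Navarro inequalities]{On class numbers of iterated wreath products, and the failure of the Malle--Navarro inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2006, Malle and Navarro proposed two inequalities for a $p$-block $B$ of a finite group with defect group $D$, namely $k(B)\le k_0(B)k(D')$ and $k(B)\le l(B)k(D)$. The first of these would allow Brauer's $k(B)$-conjecture to be deduced from Olsson's conjecture, and both have since been checked for many families of blocks. We prove that both inequalities are false for every prime $p$. They fail simultaneously, and by a factor of at least a fixed power of $|D|$, in a sequence of soluble groups of $p$-length $2$. The proof counts conjugacy classes one coset at a time along a tower of wreath products. For odd $p$ it also requires a $p$-group with an automorphism of order $2$ that fixes almost all conjugacy classes, and we construct such groups.
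\end{abstract}

\maketitle

\section{Introduction}
One of the oldest questions in modular representation theory asks how far the defect group of a block controls the number of its characters. Let $B$ be a $p$-block of a finite group, with defect group $D$. Write $k(B)$ for the number of ordinary irreducible characters in $B$, $k_0(B)$ for the number of these which have height zero, and $l(B)$ for the number of irreducible Brauer characters in $B$. Brauer \cite[Problem 20]{Brauer} asked whether $k(B)\le |D|$, and Olsson later conjectured that $k_0(B)\le |D:D'|$ (see \cite{Sambale} for an account of both problems). For $p$-soluble groups, Brauer's inequality follows from a reduction of Nagao \cite{Nagao} and the solution of the $k(GV)$-problem \cite{GMRS}. A recent extension to $\pi$-blocks is due to Yan \cite{Yan}.

When $D$ is far from abelian, $|D|$ is usually much larger than $k(B)$, and the number $k(D)$ of conjugacy classes of $D$ looks like a better point of comparison. This led Malle and Navarro \cite{MN} to the following statement.

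\begin{conj}[Malle and Navarro, 2006]
Every $p$-block $B$ of a finite group, with defect group $D$, satisfies
\begin{align}
k(B)&\le k_0(B)\,k(D'),\tag{C1}\label{C1}\\
k(B)&\le l(B)\,k(D).\tag{C2}\label{C2}
\end{align}
\end{conj}

Inequality \eqref{C1} links several central problems. Together with Olsson's conjecture, it implies Brauer's. For abelian $D$ it says that all characters in $B$ have height zero, which is the half of Brauer's height zero conjecture proved by Kessar and Malle \cite{KM}. Beyond the cases treated in \cite{MN}, the conjecture has been verified for various families of defect groups (see Sambale \cite{Sambale}). Further support came from the work of Malle \cite{Malle} on quasisimple groups for $p\geq 5$, and of Brenner \cite{Brenner} on general linear and unitary groups for $p\le 3$. To our knowledge, both inequalities have remained open, even for soluble groups.

In this paper we disprove both of them, for all primes. In fact, $k(B)$ can exceed the product of all the invariants involved, in the following sense.

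\begin{thma}\label{thm:Main}
Let $p$ be a prime. Then there exist a constant $\epsilon>0$ and a sequence of finite soluble groups of $p$-length $2$ with the following properties. Each group has a unique $p$-block $B$, the orders of the defect groups $D$ tend to infinity, and
\[
k(B)>|D|^{\epsilon}\,k_0(B)\,l(B)\,\max\{k(D),k(D')\}.
\]
In particular, \eqref{C1} and \eqref{C2} are false for every prime $p$, and they remain false if their right hand sides are multiplied by any constant depending on $p$.
\end{thma}

Theorem \ref{thm:Main} is best possible in two respects. Since $k(B)\le |D|$ for soluble groups, the excess factor cannot grow faster than a power of $|D|$. Also, the $p$-length cannot be lowered: we will see in Section \ref{sec:count} that both inequalities hold for a $p$-soluble group of $p$-length $1$ with a unique $p$-block.

Our method has features in common with Tracey's work \cite{Tracey} on the proportion of $p$-elements in a finite group. There, elements are counted separately in each coset of a normal subgroup, and a coset of the base group of a wreath product is handled by multiplying the coordinates around a cycle. The resulting bounds are exponential in the degree, and are attained by iterated wreath products. We count conjugacy classes in the groups
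\[
W_0(H):=H,\qquad W_{m+1}(H):=W_m(H)\wr C_p.
\]
Thus $W_m(H)$ is the wreath product of $H$ with a Sylow $p$-subgroup of $\Sym_n$, where $n=p^m$. Along this tower $k(B)$ and $k(D)$ grow exponentially in $n$, while $k_0(B)$ and $|D:D'|$ grow only linearly. This gives the following criterion for \eqref{C1}.

\begin{thma}\label{thm:Criterion}
Let $H$ be a finite $p$-soluble group with $O_{p'}(H)=1$, and let $P$ be a Sylow $p$-subgroup of $H$. Then $W_m(H)$ has a unique $p$-block $B_m$, and the following hold.
\begin{enumerate}[\upshape(i)]
\item If $k(H)>k(P)$, then $B_m$ violates \eqref{C1} for all sufficiently large $m$.
\item If $k(H)<k(P)$, then $B_m$ satisfies \eqref{C1} for all sufficiently large $m$.
\end{enumerate}
\end{thma}

\noindent For example, part (i) applies to a group $p^{1+2}\rtimes C_{p+1}$ for each prime $p$. When $p=2$ this group is $\SL_2(3)$, and we will see that its wreath product with a Sylow $2$-subgroup of $\Sym_{64}$ violates \eqref{C1}.

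Inequality \eqref{C2} is harder to break, because $l(B)$ also grows exponentially. The tower gains a factor of at most about $p^{1/(p-1)}$ for each copy of $H$, so for large $p$ we must start from a group which almost attains equality in \eqref{C2} and has more than one $p$-regular class. Our next result supplies such groups.

\begin{thma}\label{thm:Involution}
Let $p$ be an odd prime, and let $\delta>0$. Then there is a finite $p$-group $Q$ with an automorphism of order $2$ which fixes more than $(1-\delta)k(Q)$ conjugacy classes of $Q$.
\end{thma}

\noindent No such automorphism can fix every class, since by a theorem of Burnside it acts non-trivially on the Frattini quotient. The groups at the foot of our towers are listed in Table \ref{tab:seeds}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
$p$ & $H$ & $k(H)$ & $k(P)$ & $W_m(H)$ violates\\
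\hline
$2$ & $\SL_2(3)$ & $7$ & $5$ & \eqref{C1} for $m\geq 6$\\
odd & $p^{1+2}\rtimes C_{p+1}$ & $p^2+2p-1$ & $p^2+p-1$ & \eqref{C1} for large $m$\\
$2$ & $C_{64}\rtimes\GL_2(3)$ & $233$ & $169$ & \eqref{C2} for $m\geq 7$\\
odd & $Q(p^3)\rtimes C_2$ & $2p^9+e/2$ & $p^9+e$ & \eqref{C2} for $m\geq 1$\\
\hline
\end{tabular}
\medskip
\caption{Counterexamples. Here $e=p^3(p+1)(p^3-1)$, and $Q(p^3)$ is the group of order $p^{15}$ defined in Section \ref{sec:involution}.}
\label{tab:seeds}
\end{table}

One might hope to repair \eqref{C2} by replacing $l(B)$ with some function of $l(B)$. Our last result is an obstacle to this.

\begin{thma}\label{thm:Mersenne}
Let $p$ be an odd prime, let $s$ be the multiplicative order of $2$ modulo $p$, and let $\delta>0$. Then there is a finite soluble group with a unique $p$-block $B$, with defect group $D$, such that
\[
l(B)=1+\frac{2^s-1}{p}\qquad\text{and}\qquad k(B)>(2^s-\delta)\,k(D).
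\]
In particular, if $p$ is a Mersenne prime, then there is a $p$-block with $l(B)=2$ and $k(B)>p\,k(D)$.
\end{thma}

\noindent Hence a bound $k(B)\le f(l(B))k(D)$, with $f$ independent of $p$, could hold only if there are finitely many Mersenne primes.

The paper is organised in the following way. Section \ref{sec:count} contains two lemmas for counting classes in cosets, and in Section \ref{sec:tower} we iterate the second of these to estimate the invariants of $W_m(H)$. Theorem \ref{thm:Criterion} is proved in Section \ref{sec:criterion}. In Section \ref{sec:involution} we construct the groups $Q(q)$ and prove Theorems \ref{thm:Involution} and \ref{thm:Mersenne}. The proof of Theorem \ref{thm:Main} is given in Section \ref{sec:main}. None of the proofs uses the classification of finite simple groups or a computer.

\vspace{0.25cm}
\noindent\textbf{Notation}: All groups are finite, and $p$ is a fixed prime. For a group $G$, we write $k(G)$ for the number of conjugacy classes, $l(G)$ for the number of classes of elements of order prime to $p$, and $k_0(G)$ for the number of irreducible complex characters of degree prime to $p$. The derived subgroup of $G$ is $G'$. We write $C_n$ for a cyclic group of order $n$. The symbol $p^{1+2}$ stands for the extraspecial group of order $p^3$ and exponent $p$ if $p$ is odd, and for $Q_8$ if $p=2$. For a real function $f$, the $m$-th iterate of $f$ is denoted by $f^m$.

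\section{Counting conjugacy classes in cosets}\label{sec:count}
We first remove blocks from the problem. Call a group $G$ \emph{admissible} if it is $p$-soluble and $O_{p'}(G)=1$. By a theorem of Fong (see \cite[Theorem 10.20]{Navarro}), a $p$-soluble group has a unique $p$-block $B$ precisely when it is admissible. In that case the defect groups of $B$ are the Sylow $p$-subgroups of $G$, and
\begin{align}\label{lab:block}
k(B)=k(G),\qquad k_0(B)=k_0(G),\qquad l(B)=l(G).
\end{align}

We will also use the following standard inequalities, valid for any normal subgroup $N$ of any group $G$ (see Gallagher \cite{Gallagher}):
\begin{align}\label{lab:Gallagher}
\frac{k(N)}{|G:N|}\le k(G)\le k(N)\,k(G/N).
\end{align}
They justify the remark on $p$-length made after Theorem \ref{thm:Main}. Indeed, an admissible group $G$ of $p$-length $1$ has a normal Sylow $p$-subgroup $D$. Then $k(G/D)=l(G)$, and $k(G/D')\le k_0(G)$ by It\^o's theorem on character degrees. So \eqref{C1} and \eqref{C2} follow by taking $N=D'$ and $N=D$ in \eqref{lab:Gallagher}.

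The two lemmas of this section are well known, and we include their short proofs. The first deals with the groups at the foot of a tower.

\begin{lemma}\label{lem:coset}
Let $N$ be a normal subgroup of $G$ with $G/N$ abelian.
\begin{enumerate}[\upshape(i)]
\item Each coset $Ng$ is a union of exactly $\frac{1}{|G|}\sum_{x\in Ng}|C_G(x)|$ conjugacy classes of $G$.
\item If $|G:N|=2$, and exactly $\phi$ classes of $N$ are $G$-invariant, then $k(G)=(k(N)+3\phi)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $G/N$ is abelian, $Ng$ is a union of classes. Their number is $\sum_{x\in Ng}1/|x^G|$, which gives (i).

In (ii), the subgroup $N$ contains $\phi+(k(N)-\phi)/2$ classes of $G$. If $x\notin N$, then $|C_G(x)|=2|C_N(x)|$. By (i), the number of classes outside $N$ is therefore $1/|N|$ times the number of commuting pairs $(x,y)$ with $x\notin N$ and $y\in N$. A given $y$ occurs in $|C_N(y)|$ such pairs if $y^N$ is $G$-invariant, and in none otherwise. So there are $\phi|N|$ pairs, and $\phi$ classes outside $N$.
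\end{proof}

The second lemma describes one step of a tower. Part (i) is a case of the classical description of conjugacy in wreath products \cite[Section 4.2]{JK}, and we prove it by a cycle product calculation similar to that in \cite[Lemma 2.2]{Tracey}. Define
\[
\tau(x):=\frac{x^p+(p^2-1)x}{p},\qquad \lambda(x):=\frac{x^p+(p-1)x}{p}.
\]

\begin{lemma}\label{lem:wreath}
Let $H$ be a group, and set $G:=H\wr C_p$. Then:
\begin{enumerate}[\upshape(i)]
\item $k(G)=\tau(k(H))$ and $l(G)=\lambda(l(H))$;
\item $k_0(G)=p\,k_0(H)$ and $|G:G'|=p\,|H:H'|$; and
\item if $H$ is admissible, then so is $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $G=N\langle\sigma\rangle$, where $N=H^p$ and $\sigma(h_1,\dots,h_p)\sigma^{-1}=(h_2,\dots,h_p,h_1)$. The classes of $G$ inside $N$ correspond to the orbits of $\langle\sigma\rangle$ on $p$-tuples of classes of $H$. On the $p$-tuples from a set of size $x$ there are $x+(x^p-x)/p=\lambda(x)$ orbits. Thus $N$ contains $\lambda(k(H))$ classes of $G$. Every element of order prime to $p$ lies in $N$, so in the same way $l(G)=\lambda(l(H))$.

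Now consider the coset $N\sigma$. For $y=(y_1,\dots,y_p)\sigma$ and $h=(h_1,\dots,h_p)\in N$, we have
\[
h^{-1}yh=(h_1^{-1}y_1h_2,\ h_2^{-1}y_2h_3,\ \dots,\ h_p^{-1}y_ph_1)\sigma.
\]
So the $N$-class of $y$ determines the $H$-class of $y_1\cdots y_p$. Conversely, suppose that $z=(z_1,\dots,z_p)\sigma$ and $z_1\cdots z_p=h_1^{-1}y_1\cdots y_ph_1$. Define $h_{i+1}:=y_i^{-1}h_iz_i$ for $1\le i\le p$. Then $h_{p+1}=h_1$, and $(h_1,\dots,h_p)$ conjugates $y$ to $z$. Hence $N\sigma$ is a union of $k(H)$ classes under $N$. These are classes of $G$, because $G=N\langle y\rangle$ for each $y\in N\sigma$. Each non-trivial power of $\sigma$ is a $p$-cycle, so the same count applies to all $p-1$ non-trivial cosets. Therefore
\[
k(G)=\lambda(k(H))+(p-1)k(H)=\tau(k(H)),
\]
and (i) is proved.

For (ii), an irreducible character of $N$ which is not $\sigma$-invariant induces irreducibly to a character of degree divisible by $p$. The invariant ones are the characters $\theta\times\dots\times\theta$, with $\theta$ an irreducible character of $H$. Each of these has exactly $p$ extensions to $G$, of degree $\theta(1)^p$. This accounts for all irreducible characters of $G$. Counting those of degree prime to $p$, and those of degree $1$, gives (ii).

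Finally, $G/N$ is a $p$-group, so $O_{p'}(G)=O_{p'}(N)=O_{p'}(H)^p$. Part (iii) follows.
\end{proof}

\section{Bounds on the invariants of $W_m(H)$}\label{sec:tower}
Lemma \ref{lem:wreath} expresses the invariants of $W_m(H)$ through the iterates of $\tau$ and $\lambda$. The aim of this section is to estimate them. We set $c:=p^{1/(p-1)}$, and note that $c\le 2$.

\begin{lemma}\label{lem:iterate}
Let $x\geq 1$ be real, let $m\geq 0$, and set $n:=p^m$. Then:
\begin{enumerate}[\upshape(i)]
\item $x^n\le c^{n-1}\tau^m(x)\le (x+p)^n$;
\item $\lambda^m(x)\le x^n$; and
\item if $p=2$, then $\lambda^m(x)\le 2\left(\frac{x+1}{2}\right)^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $\tau$ and $\lambda$ map $[1,\infty)$ to itself. The function $\mu(x):=x^p/p$ is increasing on the positive reals, and $\mu^m(x)=x^n/c^{n-1}$. Clearly $\mu(x)\le\tau(x)$. Also,
\[
(x+p)^p\geq x^p+p^2x^{p-1}+p^p\geq x^p+(p^2-1)x+p^2,
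\]
so that $\tau(x)+p\le\mu(x+p)$. Induction on $m$ gives $\mu^m(x)\le\tau^m(x)$ and $\tau^m(x)+p\le\mu^m(x+p)$, whence (i).

Part (ii) follows from $\lambda(x)\le x^p$. If $p=2$, then $\lambda(x)+1=(x^2+x+2)/2\le\mu(x+1)$. Hence $\lambda^m(x)+1\le\mu^m(x+1)$, which gives (iii).
\end{proof}

We will apply these estimates in the following form.

\begin{cor}\label{cor:tower}
Let $H$ be an admissible group with Sylow $p$-subgroup $P$. Set $G:=W_m(H)$, $D:=W_m(P)$ and $n:=p^m$. Then:
\begin{enumerate}[\upshape(i)]
\item $G$ is admissible, $D$ is a Sylow $p$-subgroup of $G$, and $|D|=|P|^nc^{n-1}\le(2|P|)^n$;
\item $\displaystyle\left(\frac{k(H)}{k(P)+p}\right)^n\le\frac{k(G)}{k(D)}\le\left(\frac{k(H)+p}{k(P)}\right)^n$;
\item $k_0(G)=n\,k_0(H)$ and $l(G)=\lambda^m(l(H))$; and
\item $\displaystyle\frac{k(D)}{n|P:P'|}\le k(D')\le n|P:P'|\,k(D)$.
\end{enumerate}
\end{cor}
\begin{proof}
For any group $X$ we have $|W_m(X)|=|X|^nc^{n-1}$. Parts (i) and (iii) now follow from Lemma \ref{lem:wreath}. The same lemma gives $k(G)=\tau^m(k(H))$ and $k(D)=\tau^m(k(P))$, so (ii) follows from Lemma \ref{lem:iterate}(i). It also gives $|D:D'|=n|P:P'|$, and (iv) is then \eqref{lab:Gallagher} applied to $D'\unlhd D$.
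\end{proof}

\section{The proof of Theorem \ref{thm:Criterion}}\label{sec:criterion}
Corollary \ref{cor:tower}(ii) is useful only when $k(H)$ and $k(P)$ differ by more than $p$. If they differ at all, then one step up the tower creates a gap of this size.

\begin{proof}[Proof of Theorem \ref{thm:Criterion}]
Let $G$, $D$ and $n$ be as in Corollary \ref{cor:tower}, with $m\geq 1$. Then $G$ has a unique $p$-block, whose invariants are given by \eqref{lab:block}. Parts (iii) and (iv) of the corollary yield
\begin{align}\label{lab:poly}
\frac{k_0(H)}{|P:P'|}\le\frac{k_0(G)\,k(D')}{k(D)}\le n^2\,k_0(H)\,|P:P'|.
\end{align}
If $x>y\geq 1$ are integers, then $x^p-y^p>1$, and so
\[
\tau(x)-\tau(y)\geq\frac{x^p-y^p+p^2-1}{p}>p.
\]
Now apply Corollary \ref{cor:tower}(ii) to $G=W_{m-1}(W_1(H))$. If $k(H)>k(P)$, we obtain
\[
\frac{k(G)}{k(D)}\geq\rho^{n/p},\qquad\text{where }\rho:=\frac{\tau(k(H))}{\tau(k(P))+p}>1.
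\]
For large $m$ this exceeds the right hand side of \eqref{lab:poly}, so $k(G)>k_0(G)k(D')$. If $k(H)<k(P)$, then the upper bound in Corollary \ref{cor:tower}(ii) shows in the same way that $k(G)/k(D)$ tends to $0$. It is then eventually smaller than the left hand side of \eqref{lab:poly}, so $k(G)<k_0(G)k(D')$.
\end{proof}

We close the section by verifying the first two rows of Table \ref{tab:seeds}. Let $P:=p^{1+2}$ and $H:=P\rtimes C_{p+1}$, where $C_{p+1}$ centralizes $Z(P)$ and acts on $P/Z(P)$ as a non-split torus of $\SL_2(p)$. Then $H$ is admissible, and $k(P)=p^2+p-1$. The quotient $H/Z(P)$ is a Frobenius group with $(p+1)+(p^2-1)/(p+1)=2p$ irreducible characters. Each of the $p-1$ non-linear irreducible characters of $P$ is determined by its restriction to $Z(P)$. It is therefore $H$-invariant, and has $p+1$ extensions to $H$. Thus $k(H)=p^2+2p-1>k(P)$.

For $p=2$ we have $H=\SL_2(3)$ and $\tau(x)=x(x+3)/2$. The class numbers of $W_m(H)$ for $m=0,1,2,3$ are $7$, $35$, $665$, $222110$, and those of $W_m(P)$ are $5$, $20$, $230$, $26795$. Since $222110>8(26795+2)$, Corollary \ref{cor:tower}(ii), applied to $W_3(H)$, gives $k(G)/k(D)>8^{n/8}$ for $m\geq 3$. Here $k_0(H)=|P:P'|=4$, so the right hand side of \eqref{lab:poly} is $16n^2$. This is less than $8^{n/8}$ for $n\geq 64$.

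\section{The proofs of Theorems \ref{thm:Involution} and \ref{thm:Mersenne}}\label{sec:involution}
Throughout this section $p$ is odd, and $q$ is a power of $p$. The construction rests on completing the square: every polynomial of degree $2$ has an even translate, so the substitution $X\mapsto -X$ fixes almost all translation orbits of polynomials of degree at most $2$. We pass to a central extension of the translation group in order to make the remaining conjugacy classes negligible.

Let $\Lambda$ be the exterior square of $\mathbb{F}_q$, regarded as a vector space over the \emph{prime} field $\mathbb{F}_p$. Let $T$ be the group with underlying set $\mathbb{F}_q\times\Lambda$ and multiplication
\[
(t,\omega)(t',\omega'):=(t+t',\ \omega+\omega'+t\wedge t').
\]
Since $p$ is odd, $t\wedge t'=t'\wedge t$ holds only when $t\wedge t'=0$. Hence
\begin{align}\label{lab:commute}
\text{$(t,\omega)$ and $(t',\omega')$ commute if and only if $t,t'$ are linearly dependent over $\mathbb{F}_p$.}
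\end{align}
Let $E$ be the additive group of polynomials of degree at most $2$ in $\mathbb{F}_q[X]$, and let $(t,\omega)\in T$ act on $E$ by $f(X)\mapsto f(X+t)$. Define
\[
Q(q):=E\rtimes T,
\]
a $p$-group of order $q^4|\Lambda|$.

The maps $f(X)\mapsto f(-X)$ and $(t,\omega)\mapsto(-t,\omega)$ are automorphisms of $E$ and $T$ respectively. They are compatible with the action: translating by $t$ and then changing the sign of $X$ sends $f(X)$ to $f(-X+t)$, and so does changing the sign and then translating by $-t$. They therefore define an automorphism $\iota$ of $Q(q)$ of order $2$. Set $H(q):=Q(q)\rtimes\langle\iota\rangle$.

\begin{prop}\label{prop:Q}
The group $Q:=Q(q)$ has $\left(q^2+(p+1)(q-1)\right)|\Lambda|$ conjugacy classes. Exactly $q^2|\Lambda|$ of them are fixed by $\iota$.
\end{prop}
\begin{proof}
Identify $\Lambda$ with the central subgroup $\{(0,\omega):\omega\in\Lambda\}$ of $Q$. Then $M:=E\times\Lambda$ is an abelian normal subgroup of $Q$, and $Q/M$ is the additive group of $\mathbb{F}_q$. Write $M_t$ for the coset corresponding to $t\in\mathbb{F}_q$. We count the classes in each coset.

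The classes in $M_0=M$ are the sets $\mathcal{O}\times\{\omega\}$, where $\mathcal{O}$ is a translation orbit on $E$ and $\omega\in\Lambda$. For $f=\alpha X^2+\beta X+\gamma$, we have
\begin{align}\label{lab:translate}
f(X+t)=\alpha X^2+(\beta+2\alpha t)X+(\gamma+\beta t+\alpha t^2).
\end{align}
If $\alpha\neq 0$, or if $\alpha=\beta=0$, then the orbit of $f$ contains exactly one even polynomial. There are $q^2$ even polynomials in $E$, so this gives $q^2$ orbits, all fixed by $\iota$. The other orbits are the $q-1$ sets $\beta X+\mathbb{F}_q$ with $\beta\neq 0$, and $\iota$ fixes none of them. Thus $M$ contains $(q^2+q-1)|\Lambda|$ classes, of which $q^2|\Lambda|$ are fixed.

Now let $t\neq 0$ and $g\in M_t$. By \eqref{lab:translate}, the only elements of $E$ fixed by $g$ are the constants. Hence $|C_M(g)|=q|\Lambda|$. By \eqref{lab:commute}, the image of $C_Q(g)$ in $Q/M$ lies in $\mathbb{F}_pt$, and it equals $\mathbb{F}_pt$ because $g\in C_Q(g)$. So $|C_Q(g)|=pq|\Lambda|$. By Lemma \ref{lem:coset}(i), the number of classes in $M_t$ is
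\[
\frac{|M|}{|Q|}\,pq|\Lambda|=p|\Lambda|.
\]
None of these is fixed by $\iota$, which maps $M_t$ to $M_{-t}\neq M_t$. Adding the contributions of the $q-1$ non-trivial cosets to that of $M$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Involution}]
By Proposition \ref{prop:Q}, the proportion of classes of $Q(q)$ fixed by $\iota$ is $q^2/(q^2+(p+1)(q-1))$. This tends to $1$ as $q$ tends to infinity through the powers of $p$.
\end{proof}

We record the consequence which is needed for the towers.

\begin{cor}\label{cor:H}
The group $H(q)$ is admissible, $l(H(q))=2$, and
\[
\frac{k(H(q))}{k(Q(q))+p}\geq 2\left(1+\frac{p+1}{q}\right)^{-1}.
\]
\end{cor}
\begin{proof}
The Sylow $2$-subgroup $\langle\iota\rangle$ of $H(q)$ has order $2$, and it is not normal because it does not centralize $Q(q)$. This gives the first two assertions. By Lemma \ref{lem:coset}(ii) and Proposition \ref{prop:Q},
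\[
k(H(q))=\left(2q^2+\tfrac12(p+1)(q-1)\right)|\Lambda|\geq 2q^2|\Lambda|.
\]
Proposition \ref{prop:Q} also gives $k(Q(q))+p\le\left(q^2+(p+1)q\right)|\Lambda|$, and the bound follows.
\end{proof}

We can now prove Theorem \ref{thm:Mersenne} by passing to a subgroup of $W_1(H(q))$.

\begin{proof}[Proof of Theorem \ref{thm:Mersenne}]
Set $Q:=Q(q)$ and $H:=H(q)$, and write $H\wr C_p=H^p\langle\sigma\rangle$. The subgroup $\langle\iota\rangle\times\dots\times\langle\iota\rangle$ of $H^p$ is the regular $\mathbb{F}_2\langle\sigma\rangle$-module. By Maschke's theorem it has a non-trivial irreducible submodule $A$. We have $|A|=2^s$, and $\sigma$ fixes no non-identity element of $A$. Define
\[
N:=Q^pA\qquad\text{and}\qquad G:=N\langle\sigma\rangle,
\]
where $Q^p$ is the direct product of the $p$ copies of $Q$. Then $G$ is a soluble $\{2,p\}$-group, with Sylow subgroups $A$ and $D:=Q\wr C_p$. The subgroup $O_{p'}(G)$ lies in $A$ and centralizes $Q^p$. As $A$ acts faithfully on $Q^p$, the group $G$ is admissible.

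Every element of $G$ of order prime to $p$ is conjugate into $A$. Two elements of $A$ are conjugate in $G$ if and only if they are conjugate in $G/Q^p\cong A\langle\sigma\rangle$. Hence $l(G)=1+(2^s-1)/p$.

The group $N$ is normal of index $2^{p-s}$ in $H^p$, and normal of index $p$ in $G$. Two applications of \eqref{lab:Gallagher} give
\[
k(G)\geq\frac{k(N)}{p}\geq\frac{2^{s-p}k(H)^p}{p}.
\]
On the other hand, $k(D)=\tau(k(Q))\le(k(Q)+p)^p/p$ by Lemmas \ref{lem:wreath} and \ref{lem:iterate}. So Corollary \ref{cor:H} yields
\[
\frac{k(G)}{k(D)}\geq 2^s\left(1+\frac{p+1}{q}\right)^{-p},
\]
which exceeds $2^s-\delta$ once $q$ is large. The first statement now follows from \eqref{lab:block}. If $p$ is a Mersenne prime, then $2^s=p+1$, and we take $\delta=1$.
\end{proof}

\section{The proof of Theorem \ref{thm:Main}}\label{sec:main}
It remains to find, for each prime, a tower along which $k(G)/(l(G)k(D))$ grows exponentially in $n$. The factors which are polynomial in $n$ can then be absorbed. We treat odd primes and the prime $2$ in separate propositions.

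\begin{prop}\label{prop:odd}
Let $p$ be odd, let $m\geq 1$, and set $n:=p^m$. Let $G:=W_m(H(p^3))$, and let $D$ be a Sylow $p$-subgroup of $G$. Then $G$ is admissible, and
\[
k(G)>(5/4)^{n/p}\,l(G)\,k(D).
\]
\end{prop}
\begin{proof}
We have $1+(p+1)/p^3\le\exp((p+1)/p^3)$ and $(p+1)/p^2\le 4/9$. By Corollaries \ref{cor:tower} and \ref{cor:H}, the group $G$ is admissible and
\[
\frac{k(G)}{k(D)}\geq 2^n\exp\left(-\frac{4n}{9p}\right).
\]
Next, $\lambda(2)=2+(2^p-2)/p\le 2^{p-1}$. Indeed, equality holds for $p=3$, while for $p\geq 5$ we have $2+2^p/5<2^{p-1}$. By Lemma \ref{lem:iterate}(ii),
\[
l(G)=\lambda^{m-1}(\lambda(2))\le\lambda(2)^{n/p}\le 2^{n-n/p}.
\]
Thus $k(G)/(l(G)k(D))\geq(2\exp(-4/9))^{n/p}$. Since $\exp(4/9)<8/5$, the result follows.
\end{proof}

For instance, when $p=3$ we have $k(H(27))=40770$ and $k(Q(27))=22491$. The unique $3$-block of $H(27)\wr C_3$ then has $l(B)=4$ and $k(B)/k(D)=\tau(40770)/\tau(22491)>5.9$.

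For $p=2$, we make use of the ratio $k(\SL_2(3))/k(Q_8)=7/5$. Passing to $\GL_2(3)$ lowers the number of $2$-regular classes from $3$ to $2$, but it also lowers this ratio to $8/7$. A large cyclic normal subgroup restores most of the loss.

\begin{prop}\label{prop:two}
Let $p=2$, and let $H:=C_{64}\rtimes\GL_2(3)$, where $\SL_2(3)$ centralizes $C_{64}$ and the other elements of $\GL_2(3)$ invert it. Let $m\geq 3$, and set $n:=2^m$. Let $G:=W_m(H)$, and let $D$ be a Sylow $2$-subgroup of $G$. Then $G$ is admissible, and
\[
k(G)>\tfrac12(1.009)^n\,l(G)\,k(D).
\]
In particular, $k(G)>l(G)k(D)$ for $m\geq 7$.
\end{prop}
\begin{proof}
The group $H$ is admissible, since $O_{2'}(\GL_2(3))=1$. A Sylow $3$-subgroup of $H$ has order $3$, and its two generators are conjugate, so $l(H)=2$. A Sylow $2$-subgroup of $H$ is $P=C_{64}\rtimes S$, where $S$ is semidihedral of order $16$ and $S\cap\SL_2(3)=Q_8$.

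The groups $\GL_2(3)$, $\SL_2(3)$, $S$ and $Q_8$ have $8$, $7$, $7$ and $5$ classes respectively. By Lemma \ref{lem:coset}(ii), exactly three classes of $\SL_2(3)$ are $\GL_2(3)$-invariant, and exactly three classes of $Q_8$ are $S$-invariant. Inversion fixes two elements of $C_{64}$. So the subgroups $C_{64}\times\SL_2(3)$ of $H$ and $C_{64}\times Q_8$ of $P$, both of index $2$, each have six invariant classes. Using Lemma \ref{lem:coset}(ii) again,
\[
k(H)=\frac{7\cdot 64+18}{2}=233\qquad\text{and}\qquad k(P)=\frac{5\cdot 64+18}{2}=169.
\]
By Corollary \ref{cor:tower}, $G$ is admissible and $k(G)/k(D)\geq(233/171)^n$.

We have $\lambda(2)=3$, $\lambda(3)=6$ and $\lambda(6)=21$. Since $11<1.35^8$, Lemma \ref{lem:iterate}(iii) gives
\[
l(G)=\lambda^{m-3}(21)\le 2\cdot 11^{n/8}<2(1.35)^n.
\]
As $233/171>1.35\cdot 1.009$, the stated bound follows. Finally, $1.009^{128}>1+128\cdot 0.009>2$.
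\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Let $H$ be $H(p^3)$ if $p$ is odd, and the group in Proposition \ref{prop:two} if $p=2$. Let $P$ be a Sylow $p$-subgroup of $H$. For $m\geq 3$, set $G:=W_m(H)$, $D:=W_m(P)$ and $n:=p^m$. Then $G$ is soluble and admissible, so it has a unique $p$-block $B$, with defect group $D$. Clearly $|D|$ tends to infinity with $m$.

By Propositions \ref{prop:odd} and \ref{prop:two}, there is a constant $\rho>1$, depending only on $p$, such that $k(G)\geq\frac12\rho^nl(G)k(D)$. By Corollary \ref{cor:tower}(iii) and (iv),
\[
k_0(G)\max\{k(D),k(D')\}\le Cn^2k(D),\qquad\text{where }C:=k_0(H)|P:P'|.
\]
Using \eqref{lab:block}, we deduce that for all sufficiently large $m$,
\[
\frac{k(B)}{k_0(B)\,l(B)\max\{k(D),k(D')\}}\geq\frac{\rho^n}{2Cn^2}>\rho^{n/2}.
\]
Since $|D|\le(2|P|)^n$ by Corollary \ref{cor:tower}(i), the right hand side is at least $|D|^{\epsilon}$, where
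\[
\epsilon:=\frac{\log\rho}{2\log(2|P|)}>0.
\]

Finally, $H/O_p(H)$ is $C_2$ if $p$ is odd, and $\Sym_3$ if $p=2$. In either case it has a normal $p$-complement $K/O_p(H)$. The normal series $1\le O_p(H)^n\le K^n\le G$ shows that $G$ has $p$-length at most $2$. The $p$-length is not $1$, since $B$ violates \eqref{C2}. The groups $W_m(H)$, with $m$ sufficiently large, therefore have all the required properties.
\end{proof}

\end{document}
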